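\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tw}{\widetilde w}
\newcommand{\tp}{\widetilde p}
\newcommand{\tq}{\widetilde q}
\newcommand{\ta}{\widetilde a}
\newcommand{\tb}{\widetilde b}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\title{Recurrence Coefficients for a Logarithmic Weight Function:\\
A Short Proof via a Marchenko Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Deift--Piorkowski asymptotics for the recurrence
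coefficients of the weight $\log\frac{2}{1-x}$ on $(-1,1)$, with the same error
terms. Cauchy's theorem yields a linear equation of Marchenko type that compares
this weight with $1+x$, and Hilbert's inequality shows that its kernel is small.
The kernel is analytic in the degree, so differences between consecutive degrees
need no separate estimates. No Riemann--Hilbert problem is used.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $p_n(x)=\gamma_nx^n+\cdots$, with $\gamma_n>0$, be the orthonormal
polynomials for the weight
\[
 w(x)=\log\frac{2}{1-x},\qquad -1<x<1 .
\]
This weight is unbounded at the right endpoint and vanishes to first order at the
left one. Its recurrence coefficients $a_n\in\R$ and $b_n>0$ are defined by
\begin{equation}\label{rec}
 xp_n(x)=b_np_{n+1}(x)+a_np_n(x)+b_{n-1}p_{n-1}(x).
\end{equation}
Our purpose is to give a new proof of the following theorem.

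\begin{Theorem}[{Deift and Piorkowski \cite[Theorem 1.1]{DP}}]\label{main}
As $n\to\infty$,
\begin{align}
 a_n&=\frac1{4n^2}-\frac{3}{16n^2\log^2n}
      +O\left(\frac1{n^2\log^3n}\right),\label{maina}\\
 b_n&=\frac12-\frac1{16n^2}-\frac{3}{32n^2\log^2n}
      +O\left(\frac1{n^2\log^3n}\right).\label{mainb}
\end{align}
\end{Theorem}

\subsection{State of the art}

Expansions of this form were conjectured by Magnus \cite{Mag}. Conway and Deift
\cite{CD} proved the corresponding result for the weights $\log\frac{2k}{1-x}$
with $k>1$, which do not vanish at $-1$. Having no local parametrix at the
logarithmic singularity, they compared the singular integral operators of two
Riemann--Hilbert (RH) problems. The extension to $k=1$ in \cite{DP} uses three RH
problems, their modifications by Bessel parametrices, and Cauchy operators on
spaces with Muckenhoupt weights. We know of no other proof of Theorem~\ref{main}.
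In a related direction, Xu \cite{Xu} has computed the first variation of the
recurrence coefficients at the Legendre weight for perturbations with endpoint
cusps.

\subsection{Relation of the present work to \cite{CD} and \cite{DP}}

We take three ideas from \cite{CD,DP}: comparison with a better understood weight,
normalization by a Szeg\H{o} function, and the cancellation between the two sides
of the cut $(1,\infty)$. Proposition~\ref{rhoexp} is our version of
\cite[Proposition~2.4]{CD}, and we prove it directly. The rest of the RH analysis
is replaced by two devices.

The first is a Marchenko equation. Such equations come from inverse scattering
\cite{AM}. Geronimo and Case \cite{GC1,GC2} developed the scattering approach to
orthogonal polynomials, and a version with a nonconstant background can be found
in \cite{EMT}. We derive one with the Jacobi weight $1+x$ as background. Since the
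background already contains the zero at $-1$, the operator to be inverted differs
from the identity by $O(\log^{-2}n)$. A Neumann series thus takes the place of
\cite[Sections~4--6]{DP} and of the resolvent bound from \cite{CD} used there.

The second is continuation to complex degree. The recurrence coefficients involve
differences of quantities with indices $n$ and $n+1$, and estimating these
occupies much of \cite[Section~7 and Appendix~A]{DP}. Here they follow from the
classical principle that asymptotic formulas for analytic functions can be
differentiated \cite[Chapter~1]{Olv}.

No result of \cite{CD,DP} or of scattering theory is assumed. Beyond basic
analysis, we quote only Hilbert's inequality and classical formulas for special
functions, each stated where it is used.

\subsection{Outline of the paper}

\begin{itemize}\itemsep=0pt
\item Section~\ref{aux} estimates Legendre functions and the Szeg\H{o} function of
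 $w(x)/(1+x)$.
\item Section~\ref{march} derives the Marchenko equation and expresses $a_n$ and
 $b_n$ through its solution.
\item Section~\ref{asym} solves the equation to first order and proves
 Theorem~\ref{main}.
\end{itemize}

\subsection{Notation}

On a cut along the real axis, a function always stands for its boundary value from
the upper half-plane $\C_+$. Logarithms and roots are principal, except that
$(z^2-1)^{1/2}$ is cut along $[-1,1]$ and behaves like $z$ at infinity. We write
$A\lesssim B$ for $A=O(B)$. Implied constants are absolute, except in estimates as
$z\to\pm1$ or $z\to\infty$ for functions with fixed indices, where they may depend
on those indices. The standard basis of $\ell^2$ is $e_0,e_1,\dots$.

\section{Auxiliary functions}\label{aux}

\subsection{The model weight function}

A tilde marks the quantities belonging to the Jacobi weight $\tw(x)=1+x$. With
$P_n$ the Legendre polynomials, we have \cite[Chapter~IV]{Sz}
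\[
 \tp_n=\sqrt{\frac{n+1}{2}}\;\frac{P_n+P_{n+1}}{1+x},\qquad
 \ta_n=\frac1{(2n+1)(2n+3)},\qquad
 \tb_n=\frac{\sqrt{(n+1)(n+2)}}{2n+3}.
\]
In particular,
\begin{equation}\label{model}
 \ta_n=\frac1{4n^2}+O\big(n^{-3}\big),\qquad
 \tb_n=\frac12-\frac1{16n^2}+O\big(n^{-3}\big).
\end{equation}
The functions of the second kind for the two weights are
\[
 q_n(z)=\int_{-1}^1\frac{p_n(x)w(x)}{z-x}\dd x,\qquad
 \tq_n(z)=\int_{-1}^1\frac{\tp_n(x)\tw(x)}{z-x}\dd x
        =\sqrt{2n+2}\,\big(Q_n(z)+Q_{n+1}(z)\big),
\]
where $Q_n(z)=\frac12\int_{-1}^1P_n(x)(z-x)^{-1}\dd x$ is the Legendre function of
the second kind. For complex degrees $\lambda,\mu$ with nonnegative real part, the
Legendre functions satisfy \cite[Sections~14.12 and~14.17]{DLMF}
\begin{align}
 Q_\mu(\cosh u)&=\int_u^\infty
   \frac{\E^{-(\mu+1/2)t}}{\sqrt{2\cosh t-2\cosh u}}\dd t,\qquad u>0,
   \label{heine}\\
 \int_1^\infty Q_\lambda(y)Q_\mu(y)\dd y
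   &=\frac1{\lambda+\mu+1}\sum_{r=1}^\infty\frac1{(\lambda+r)(\mu+r)}.
   \label{QQ}
\end{align}
Formula \eqref{heine} is Heine's integral
$\int_0^\infty(\cosh u+\sinh u\cosh s)^{-\mu-1}\dd s$ with the bracket renamed
$\E^t$. The sum in \eqref{QQ} is usually written as
$(\psi(\lambda+1)-\psi(\mu+1))/(\lambda-\mu)$, where $\psi=\Gamma'/\Gamma$.

Define
\[
 g^\pm_\mu(u)=\sqrt{2\mu+2}\,\big(Q_\mu(\cosh u)\pm Q_{\mu+1}(\cosh u)\big).
\]
These functions are analytic in $\mu$. Since $Q_n(-z)=(-1)^{n+1}Q_n(z)$, for
integer degree they give
\begin{equation}\label{qg}
 \tq_n(\cosh u)=g_n^+(u),\qquad \tq_n(-\cosh u)=(-1)^{n+1}g_n^-(u).
\end{equation}

\begin{Lemma}\label{gbound}
If $m=\re\mu\ge1$ and $|\im\mu|\le m$, then for all $u>0$,
\[
 |g_\mu^+(u)|\lesssim\frac{\E^{-mu}}{\sqrt{\sinh u}},\qquad
 |g_\mu^-(u)|\lesssim\E^{-mu}\big(m^{-1/2}+u^{1/2}\big).
\]
\end{Lemma}

\begin{proof}
The prefactor $\sqrt{2\mu+2}$ is $O(\sqrt m)$. Inserting
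$\cosh t-\cosh u\ge(t-u)\sinh u$ into \eqref{heine} bounds both
$|Q_\mu(\cosh u)|$ and $|Q_{\mu+1}(\cosh u)|$ by
$\E^{-mu}\sqrt{\pi/(2m\sinh u)}$, which gives the first estimate. For the second,
use $1-\E^{-t}\le t$ and $2\cosh t-2\cosh u\ge t^2-u^2\ge t(t-u)$:
\[
 |Q_\mu(\cosh u)-Q_{\mu+1}(\cosh u)|
 \le\int_u^\infty\E^{-mt}\sqrt{1+\frac{u}{t-u}}\dd t
 \le\E^{-mu}\left(\frac1m+\sqrt{\frac{\pi u}{m}}\right).\qedhere
\]
\end{proof}

\subsection{The Szeg\H{o} function}

The quotient of the two weights,
\[
 v(z)=\frac{w(z)}{1+z}=\int_0^1\frac{\mathrm{d}s}{2-s(1+z)},
\]
is analytic in $\C\setminus[1,\infty)$ and omits $(-\infty,0]$, so $\log v$ is
analytic there too. On $[-1,1)$ we have $v\ge v(-1)=\frac12$. Let $F$ be the
Szeg\H{o} function of $v$:
\begin{equation}\label{szego}
 F(z)=\exp\left(\frac{(z^2-1)^{1/2}}{2\pi}
   \int_{-1}^1\frac{\log v(x)}{z-x}\,\frac{\mathrm{d}x}{\sqrt{1-x^2}}\right).
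\end{equation}
It is analytic and nonzero off $[-1,1]$, with $F(\bar z)=\overline{F(z)}$ and
$0<F(\infty)<\infty$.

\begin{Proposition}\label{Fprop}
The function $F$ has the following properties:
\begin{itemize}\itemsep=0pt
\item[$(i)$] it has continuous boundary values on $(-1,1)$, and $|F|^2=v$ there;
\item[$(ii)$] $F(z)=2^{-1/2}+O\big(|z+1|^{1/2}\big)$ as $z\to-1$;
\item[$(iii)$] $1\lesssim|F(z)|\lesssim|z-1|^{-1/4}$ as $z\to1$.
\end{itemize}
\end{Proposition}

\begin{proof}
Since $\int_{-1}^1(z-x)^{-1}(1-x^2)^{-1/2}\dd x=\pi/(z^2-1)^{1/2}$, we can write
\[
 F(z)=v(z)^{1/2}\exp\big((z^2-1)^{1/2}d(z)\big),\qquad
 d(z)=\frac1{2\pi}\int_{-1}^1\frac{\log v(x)-\log v(z)}{z-x}\,
      \frac{\mathrm{d}x}{\sqrt{1-x^2}}.
\]
The function $d$ is analytic in $\C\setminus[1,\infty)$ and real on $(-1,1)$,
where $(z^2-1)^{1/2}$ is imaginary. This proves (i) and (ii).

For (iii), put $s=\big(\frac{z-1}{z+1}\big)^{1/2}$. Then
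$(z-x)/(z^2-1)^{1/2}=\frac{1+x}2s+\frac{1-x}2s^{-1}$ has positive real part, and
so does its reciprocal. Hence the modulus of \eqref{szego} increases with the
weight. Now $\frac12\le v(x)\lesssim(1-x)^{-1/2}$, and the Szeg\H{o} functions of
these two bounds are $2^{-1/2}$ and $\big((z+(z^2-1)^{1/2})/(z-1)\big)^{1/4}$, see
\cite[Remark~5.1]{KMVV}.
\end{proof}

The difference between the two weights will enter only through
\[
 R(z)=\frac{F^2(z)}{w(z)}-\frac1{\tw(z)}=\frac{F^2(z)/v(z)-1}{1+z},
 \qquad z\in\C_+ .
\]
By Proposition~\ref{Fprop}, $R$ extends continuously to $\R\setminus\{\pm1\}$, and
\begin{equation}\label{Rbound}
 R(z)=O\big(|z\mp1|^{-1/2}\big)\quad\text{as }z\to\pm1,
 \qquad R(z)=O(1)\quad\text{as }z\to\infty .
\end{equation}
For real $y$ with $|y|>1$ we set $\rho(y)=\re R(y)$. The next computation is the
source of the logarithmic terms in Theorem~\ref{main}.

\begin{Proposition}\label{rhoexp}
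As $u\downarrow0$,
\[
 \rho(\cosh u)=-\frac{3\pi^2}{16\log^2u}+O\left(\frac1{|\log u|^3}\right).
\]
\end{Proposition}

\begin{proof}
Write $y=\cosh u=\coth(L/2)$, so that $L=2|\log u|+O(1)$. The substitution
$x=\tanh\frac{L+r}2$ turns \eqref{szego} into
\[
 \log\big(2F^2(y)\big)=\int_\R\log V(L+r)\,\frac{\mathrm{d}r}{2\pi\cosh(r/2)},
 \qquad V(t)=\big(1+\E^{-t}\big)\log\big(1+\E^t\big).
\]
The density $1/(2\pi\cosh(r/2))$ has Fourier transform $1/\cosh\pi\xi$, so it has
mass $1$, mean $0$ and variance $\pi^2$. For $L\ge2$ and all real $r$,
\[
 \log V(L+r)=\log L+\frac rL-\frac{r^2}{2L^2}+O\left(\frac{1+r^4}{L^3}\right).
\]
Indeed, for $|r|\le L/2$ this is Taylor's formula, because $V(t)=t(1+O(\E^{-t}))$
for $t\ge1$. For $|r|>L/2$ every term is $O(r^4/L^3)$, because
$1\le V(t)\lesssim1+|t|$. Integrating and exponentiating, we find
\[
 F^2(y)=\frac L2\left(1-\frac{\pi^2}{2L^2}+O\big(L^{-3}\big)\right).
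\]
On the other hand, $w(y)=\log(\E^L-1)+\I\pi$, so
\[
 \re\frac1{w(y)}=\frac1L\left(1-\frac{\pi^2}{L^2}+O\big(L^{-4}\big)\right),
 \qquad\text{while}\qquad \frac1{\tw(y)}=\frac{1-\E^{-L}}2 .
\]
Therefore $\rho(y)=-3\pi^2/(4L^2)+O(L^{-3})$, as required.
\end{proof}

\begin{Corollary}
Uniformly in $u>0$ and $N\ge2$,
\begin{gather}
 \rho(\cosh u)=-\frac{3\pi^2}{16\log^2N}
   +O\left(\frac{1+|\log(Nu)|^3}{\log^3N}\right),\label{rhoright}\\
 |\rho(-\cosh u)|\sinh u\lesssim\E^u.\label{rholeft}
\end{gather}
\end{Corollary}

\begin{proof}
If $|\log(Nu)|\le\frac12\log N$, then \eqref{rhoright} follows by putting
$\log u=\log(Nu)-\log N$ in Proposition~\ref{rhoexp}. Otherwise the expression
inside the $O$ exceeds $\frac18$, and it suffices that $\rho$ is bounded on
$(1,\infty)$. Estimate \eqref{rholeft} follows from \eqref{Rbound}.
\end{proof}

\section{A Marchenko equation for the orthogonal polynomials}\label{march}

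\subsection{Formulas for the recurrence coefficients}

For $n\ge1$ the functions $q_n$ satisfy the recurrence \eqref{rec}. By
orthogonality and the Sokhotski--Plemelj formula,
\begin{equation}\label{qprop}
 q_n(z)\sim\gamma_n^{-1}z^{-n-1}\quad\text{as }z\to\infty,
 \qquad \im q_n=-\pi p_nw\quad\text{on }(-1,1).
\end{equation}
The boundary values on $(-1,1)$ are continuous, and
\begin{equation}\label{qend}
 q_n(z)=O(1)\quad\text{as }z\to-1,\qquad
 q_n(z)=O\big(\log^2|z-1|\big)\quad\text{as }z\to1 .
\end{equation}
The same statements hold for $\tq_n$. To see \eqref{qend}, note that up to added
polynomials, $q_n$ and $\tq_n$ are polynomial multiples of
\[
 \int_{-1}^1\frac{w(x)}{z-x}\dd x=-\operatorname{Li}_2\Big(\frac2{1-z}\Big)
 \qquad\text{and}\qquad
 \int_{-1}^1\frac{\tw(x)}{z-x}\dd x=(z+1)\log\frac{z+1}{z-1}-2 .
\]
The dilogarithm $\operatorname{Li}_2(\zeta)$ is bounded near $\zeta=1$ and is
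$O(\log^2|\zeta|)$ at infinity \cite[Section~25.12]{DLMF}.

Let $\langle G\rangle$ denote the coefficient of $z^{-1}$ in the Laurent series of
a function $G$ at infinity, and define
\[
 f_n=q_n/F,\qquad c_{n,k}=\langle\tp_kf_n\rangle .
\]
The behaviour at infinity in \eqref{qprop} shows that
\begin{equation}\label{tri}
 c_{n,k}=0\quad(k<n),\qquad
 c_{n,n}=\frac{\widetilde\gamma_n}{\gamma_nF(\infty)}>0,\qquad
 \langle p_nF\tq_k\rangle=\frac{\delta_{nk}}{c_{n,n}}\quad(k\ge n).
\end{equation}

\begin{Proposition}\label{abc}
For $n\ge1$,
\[
 b_{n-1}=\tb_{n-1}\frac{c_{n,n}}{c_{n-1,n-1}},\qquad
 a_n=\ta_n+\tb_n\frac{c_{n,n+1}}{c_{n,n}}
          -\tb_{n-1}\frac{c_{n-1,n}}{c_{n-1,n-1}} .
\]
\end{Proposition}

\begin{proof}
Compute $\langle z\tp_kf_n\rangle$ once with the recurrence for $\tp_k$ and once
with that for $f_n$. For $k=n-1$ this gives
$\tb_{n-1}c_{n,n}=b_{n-1}c_{n-1,n-1}$. For $k=n$ it gives
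$\tb_nc_{n,n+1}+\ta_nc_{n,n}=a_nc_{n,n}+b_{n-1}c_{n-1,n}$.
\end{proof}

\subsection{The kernel}

Let $n\ge2$ and $D_n=\{\nu\in\C\colon|\nu-n|<n/2\}$. For $\nu\in D_n$ we define a
symmetric matrix $\Omega(\nu)$, indexed by $j,k\ge0$, by
\begin{equation}\label{Omega}
\begin{gathered}
 \Omega_{jk}(\nu)=\Omega^+_{jk}(\nu)+(-1)^{j+k}\,\Omega^-_{jk}(\nu),\\
 \Omega^\pm_{jk}(\nu)=\frac1{2\pi^2}\int_0^\infty
   g^\pm_{\nu+j}(u)\,g^\pm_{\nu+k}(u)\,\rho(\pm\cosh u)\sinh u\dd u .
\end{gathered}
\end{equation}
By \eqref{qg}, for integer degree this is
\begin{equation}\label{Omegaint}
 \Omega_{jk}(n)=\frac1{2\pi^2}\int_{\R\setminus[-1,1]}
   \tq_{n+j}(y)\,\tq_{n+k}(y)\,\rho(y)\dd y .
\end{equation}

\begin{Lemma}\label{kernel}
The functions $\Omega^\pm_{jk}$ are analytic in $D_n$. With $N=n+j+k$, they
satisfy
\[
 |\Omega^+_{jk}(\nu)|\lesssim\frac1{N\log^2n},\qquad
 |\Omega^-_{jk}(\nu)|\lesssim\frac1{Nn},
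\]
even if the integrands in \eqref{Omega} are replaced by their absolute values.
Consequently, $\Omega(\nu)$ has norm $O(\log^{-2}n)$ on $\ell^2$.
\end{Lemma}

\begin{proof}
In $D_n$ we have $|\im\nu|<n/2<\re\nu$. Lemma~\ref{gbound}, together with
\eqref{rhoright} and \eqref{rholeft}, therefore bounds the two integrands by
constant multiples of
\[
 \E^{-Nu}\,\frac{1+|\log(Nu)|^3}{\log^2N}
 \qquad\text{and}\qquad \E^{-(N-1)u}\left(\frac1n+u\right),
\]
respectively. Integration gives the estimates, and dominated convergence gives
analyticity. The last claim follows from Hilbert's inequality
\cite[Chapter~IX]{HLP}, which states that the matrix
$\big(1/(j+k+1)\big)_{j,k\ge0}$ has norm $\pi$ on $\ell^2$.
\end{proof}

\subsection{Derivation of the equation}

\begin{Theorem}\label{marchenko}
For $n\ge2$, the vector $c^{(n)}=(c_{n,n+j})_{j\ge0}$ belongs to $\ell^2$ and
satisfies
\[
 \big(I+\Omega(n)\big)c^{(n)}=c_{n,n}^{-1}\,e_0 .
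\]
\end{Theorem}

\begin{proof}
Fix $k\ge n$. On $(-1,1)$, apply the identity
$2\im\alpha\im\beta=\re(\alpha\bar\beta)-\re(\alpha\beta)$ to the pairs
$(Ff_n,F\tq_k)$ and $(f_n,\tq_k)$. Since $|F|^2/w=1/\tw$, the terms containing a
complex conjugate cancel in the difference, leaving
\[
 \frac{\im(Ff_n)\im(F\tq_k)}{w}-\frac{\im f_n\im\tq_k}{\tw}
 =-\frac12\re(f_n\tq_kR).
\]
As $Ff_n=q_n$, by \eqref{qprop} this reads
\begin{equation}\label{pointwise}
 -\frac1\pi\im(p_nF\tq_k)+\frac1\pi\im(\tp_kf_n)
 =-\frac1{2\pi^2}\re(f_n\tq_kR).
\end{equation}

We integrate \eqref{pointwise} over $(-1,1)$. By Proposition~\ref{Fprop},
\eqref{Rbound} and \eqref{qend}, all three products are $O(|z\mp1|^{-3/4})$ near
$\pm1$, so the endpoints do not obstruct contour deformations. For $G=p_nF\tq_k$
and $G=\tp_kf_n$, shrinking a large circle onto $[-1,1]$ gives
$\langle G\rangle=-\frac1\pi\int_{-1}^1\im G\dd x$. The function $f_n\tq_kR$ is
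analytic in $\C_+$ and is $O(z^{-2})$ at infinity, so its integral over $\R$
vanishes. Since $f_n$ and $\tq_k$ are real on $\R\setminus[-1,1]$, we obtain from
\eqref{tri}
\begin{equation}\label{integrated}
 \frac{\delta_{nk}}{c_{n,n}}-c_{n,k}
 =\frac1{2\pi^2}\int_{\R\setminus[-1,1]}f_n(y)\,\tq_k(y)\,\rho(y)\dd y .
\end{equation}

It remains to expand $f_n$. Put $\varphi=-\frac1\pi\im f_n$ on $(-1,1)$. Shrinking
contours as before gives
\[
 c_{n,j}=\int_{-1}^1\varphi(x)\tp_j(x)\dd x,\qquad
 f_n(y)=\int_{-1}^1\frac{\varphi(x)}{y-x}\dd x,\quad y\in\R\setminus[-1,1].
\]
Near $1$ we have $\varphi(x)=O(\log^2(1-x))$. Near $-1$ we have
$f_n=\sqrt2\,q_n+O(|z+1|^{1/2})$, and so $\varphi(x)=O(\sqrt{1+x})$ by
\eqref{qprop}. Thus $\varphi/\tw$ lies in $L^2(\tw\dd x)$, and its coefficients in
the orthonormal basis $(\tp_j)$ are the $c_{n,j}$. The coefficients of
$x\mapsto1/(y-x)$ are the $\tq_j(y)$. By Parseval's identity, $c^{(n)}\in\ell^2$
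and
\[
 f_n(y)=\sum_{j\ge0}c_{n,n+j}\,\tq_{n+j}(y).
\]
Insert this series into \eqref{integrated}. Lemma~\ref{kernel} permits termwise
integration, because $\sum_j|c_{n,n+j}|/(j+1)<\infty$. In view of
\eqref{Omegaint}, the result is row $k-n$ of the asserted equation.
\end{proof}

\section{Asymptotic analysis}\label{asym}

\subsection{The resolvent to first order}

\begin{Proposition}\label{resolvent}
For large $n$ and all $\nu\in D_n$, the operator $I+\Omega(\nu)$ is invertible on
$\ell^2$. The entries $X_k(\nu)=\big((I+\Omega(\nu))^{-1}\big)_{k0}$, $k=0,1$, are
analytic in $D_n$, and uniformly there
\[
 X_k(\nu)=\delta_{k0}+\frac{3}{8\nu\log^2n}+O\left(\frac1{n\log^3n}\right).
\]
\end{Proposition}

\begin{proof}
By Lemma~\ref{kernel}, $\Omega=\Omega(\nu)$ is dominated entrywise by a multiple
of the Hilbert matrix that is independent of $\nu\in D_n$ and has norm at most
$\frac12$ for large $n$. The Neumann series then shows that $(I+\Omega)^{-1}$
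exists, has norm at most $2$, and has analytic entries. Write
\[
 (I+\Omega)^{-1}=I-\Omega+\Omega(I+\Omega)^{-1}\Omega .
\]
By the same lemma, each row and column of $\Omega$ has $\ell^2$-norm
$O(n^{-1/2}\log^{-2}n)$, and $\Omega^-_{k0}=O(n^{-2})$. Hence
\begin{equation}\label{born}
 X_k(\nu)=\delta_{k0}-\Omega^+_{k0}(\nu)+O\left(\frac1{n\log^4n}\right).
\end{equation}
Next, insert \eqref{rhoright} with $N=n$ into \eqref{Omega}. Lemma~\ref{gbound}
gives $|g^+_{\nu+k}g^+_\nu|\sinh u\lesssim\E^{-nu}$, so
\[
 \Omega^+_{k0}(\nu)=-\frac{3}{32\log^2n}
   \int_0^\infty g^+_{\nu+k}(u)\,g^+_\nu(u)\sinh u\dd u
   +O\left(\frac1{n\log^3n}\right).
\]
This integral equals $2\nu+O(1)$ times a sum of four integrals \eqref{QQ} with
$\lambda,\mu\in\{\nu,\nu+1,\nu+2\}$. Comparison with the telescoping series
$\sum_{r\ge1}\frac1{(\nu+r-1)(\nu+r)}=\frac1\nu$ shows that each of the four is
$\frac1{2\nu^2}+O(n^{-3})$. The integral is therefore $4/\nu+O(n^{-2})$, and
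\eqref{born} gives the result.
\end{proof}

\subsection{Asymptotics of the recurrence coefficients}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ be large, and set $A=X_1/X_0$ and $B=\log X_0$. By
Proposition~\ref{resolvent}, each of these functions has the form
\[
 \frac{3}{8\nu\log^2n}+E(\nu),
\]
where $E$ is analytic and $O(n^{-1}\log^{-3}n)$ in $D_n$. As $D_n$ has radius
$n/2$, Cauchy's estimate gives $E'=O(n^{-2}\log^{-3}n)$ on $[n-1,n+1]$. Thus both
$A(n)-A(n-1)$ and $B(n+1)-B(n)$ are equal to
\begin{equation}\label{diff}
 -\frac{3}{8n^2\log^2n}+O\left(\frac1{n^2\log^3n}\right).
\end{equation}

For every integer $m\in D_n$, Theorem~\ref{marchenko} gives $c_{m,m}^2=X_0(m)$ and
$c_{m,m}c_{m,m+1}=X_1(m)$. By Proposition~\ref{abc},
\begin{align*}
 a_n&=\ta_n+\tb_nA(n)-\tb_{n-1}A(n-1)
     =\ta_n+\tfrac12\big(A(n)-A(n-1)\big)+O\big(n^{-3}\big),\\
 b_n&=\tb_n\exp\Big(\tfrac12\big(B(n+1)-B(n)\big)\Big)
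     =\tb_n+\tfrac14\big(B(n+1)-B(n)\big)+O\big(n^{-3}\big),
\end{align*}
where we used $\tb_n=\frac12+O(n^{-2})$, $A=O(n^{-1})$ and \eqref{diff}.
Substituting \eqref{model} and \eqref{diff} yields \eqref{maina} and
\eqref{mainb}.
\end{proof}

\end{document}
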